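\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}

\begin{document}

\title{Insensitivity of a simple limit order book}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Stigler--Luckock limit order book without the assumptions of unit-sized orders and Poisson arrivals. The time, side and size of each order may be chosen by looking at the whole past; only its limit price is drawn afresh. We prove that, given the rates at which volume is submitted, these choices have no effect on the volume of trade, on the two threshold prices, or on the distribution of trade prices. The volume of trade is the infimum of a perimeter-to-area ratio built from the supply and demand curves. For stationary order flows the conclusions persist when patient traders abandon their orders. When the curves respond to past trade prices and orders are abandoned at a bounded rate, the book has a fluid limit, which is again insensitive and is the unique solution of an explicit system of equations.
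\end{abstract}

\section{Introduction}
In a limit order book, offers to buy (bids) and to sell (asks) wait until a compatible offer arrives. We refer to Gould et al.\ \cite{Gould} for a survey. We are concerned with the model introduced by Stigler \cite{Stigler}, Luckock \cite{Luckock} and Yudovina \cite{Yudovina}, in which orders for one unit arrive independently of each other and are never cancelled. It has a phase transition: bids below a price $\kappa_b$ and asks above a price $\kappa_a$ pile up, and the other orders are executed. Luckock computed the thresholds and the laws of the best bid and ask by assuming a steady state. Kelly and Yudovina \cite{KY} proved these formulas for price densities bounded above and below. Swart \cite{Swart} found the criterion for positive recurrence in the presence of market orders, and conjectured that the formula for the thresholds holds for general continuous curves.

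Real orders have widely varying sizes, arrive in correlated bursts, are often cancelled, and follow the price \cite{Gould}. Non-unit sizes, abandonment and price-dependent arrivals are the three extensions asked for in \cite{Yudovina}. Already the first looks awkward, since a large order trades at many prices, and its effect depends on the unknown shape of the book. Kelly and Yudovina single out the unit size as important for their derivation of the balance equations.

Our main result is that the shape of the book cancels out. As long as limit prices are drawn afresh, the times, sides and sizes of the orders can be picked by an adversary who watches the book, and the thresholds and the law of trade prices stay the same. For equal volumes of bids and asks with uniform prices, for instance, the lower threshold is $0.2178\ldots$ for every size distribution with finite mean. The proof uses neither the Markov property nor recurrence, and it gives a variational formula for the volume of trade. We then treat the other two extensions, when abandonment and the response to prices are slow compared with the arrival of orders. Fluid limits for books with different dynamics are known, see e.g.\ \cite{HK}; for the present model they were used in \cite{KY} as a tool for proving recurrence.

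\subsection{Basic notation}
Processes are right-continuous, and $X_{t-}$ is a left limit. For subsets of the price interval $[0,1]$ we put $\sup\emptyset=0$ and $\inf\emptyset=1$. For a monotone function $f$, $\abs{df}$ is its Stieltjes measure taken with positive sign. Constants $K$ may change from line to line. Statements about bids have mirror images for asks, which we use without separate proof.

\section{Model}\label{section:model}
Orders arrive at times $0<t_1<t_2<\dots$, with $t_k\to\infty$. Order $k$ has a real size $q_k>0$, and is a bid with limit price $u_k\in(0,1]$ or an ask with limit price $u_k\in[0,1)$. An arriving bid buys from the resting asks priced at most $u_k$, cheapest first and at their prices. Whatever is left of it joins the book. Arriving asks behave symmetrically. Ties go to the older order. The initial book has finitely many orders in $(0,1)$, with all bids below all asks.

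A bid at $1$ or an ask at $0$ is a \emph{market order}. So that these are always filled, we keep an infinite ask at $1$ and an infinite bid at $0$. They play no role if there are no market orders, and we never count them as resting orders.

Let $B_t(x)$ be the volume of resting bids at prices $\ge x$, and $A_t(x)$ the volume of resting asks at prices $\le x$. Thus $A_t(x)B_t(x)=0$ and $A_t(0)=B_t(1)=0$. Let $N^b_t(x)$ and $N^a_t(x)$ be the volumes submitted at those prices up to time $t$, with totals $N^b_t=N^b_t(0)$ and $N^a_t=N^a_t(1)$. Let $V_t$ be the volume traded up to time $t$, and let $W_t$ be the measure on $[0,1]$, of mass $V_t$, that records the prices of these trades.

The prices at depth $r\ge0$ are
\[
\alpha_t(r)=\inf\{x:A_t(x)>r\},\qquad \beta_t(r)=\sup\{x:B_t(x)>r\},
\]
and $\alpha_t=\alpha_t(0)$, $\beta_t=\beta_t(0)$ are the best ask and bid. We cut an arriving bid into slices $dr$, $0<r<q_k$. Slice $r$ \emph{meets} the price $\alpha_{t_k-}(r)$: it trades there if $u_k\ge\alpha_{t_k-}(r)$, and otherwise rests at $u_k$. The prices met are recorded by the measures
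\[
R^a_t=\sum_{\text{bids},\,t_k\le t}\int_0^{q_k}\delta_{\alpha_{t_k-}(r)}\,dr,\qquad
R^b_t=\sum_{\text{asks},\,t_k\le t}\int_0^{q_k}\delta_{\beta_{t_k-}(r)}\,dr .
\]
For unit orders, $R^a_t/N^b_t$ is the empirical law of the best ask seen by arriving bids.

Our main assumptions are the following.
\begin{itemize}
\item[(A1)] There are increasing $\sigma$-fields $\CG_k$ such that the initial book, all earlier orders, the book at time $t_k-$, and the time, side and size of order $k$ are $\CG_k$-measurable. Given $\CG_k$, the price $u_k$ has a fixed law, $\mu_b$ for a bid and $\mu_a$ for an ask.
\item[(A2)] Almost surely $N^b_t/t\to r_b$ and $N^a_t/t\to r_a$ for constants $r_b,r_a\in(0,\infty)$, and $\sum_k q_k^2/(1+t_k)^2<\infty$.
\item[(A3)] The demand curve $D(x)=r_b\mu_b[x,1]$ and the supply curve $S(x)=r_a\mu_a[0,x]$ are continuous on $[0,1]$ and positive on $(0,1)$.
\end{itemize}

\begin{remark}
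We call the order flow \emph{stationary} if it is the restriction to $t>0$ of a stationary ergodic marked point process with $0<\BE N^b_1,\BE N^a_1<\infty$. Such a flow satisfies (A2), because Campbell's formula gives $\BE\sum_k\min\{1,q_k^2/(1+t_k)^2\}\le2\BE(N^a_1+N^b_1)$. So infinite variance and long memory are allowed. But (A1) and (A2) do not require stationarity.
\end{remark}

\begin{remark}
Assumption (A3) allows market orders, at volume rates $D(1)$ and $S(0)$. It also covers price ticks: discard the orders that can never trade, and replace each tick by two adjacent intervals, with its asks in the left one and its bids in the right one \cite[Appendix A.1]{Swart}.
\end{remark}

\subsection{Modifications}\label{section:modifications}
In a book with \emph{abandonment}, all or part of a resting order may be cancelled between arrivals, finitely often in bounded time. We write $C^b_t(x)$ for the volume of bids at prices $\ge x$ cancelled by time $t$, and $C^a_t(x)$ for that of asks at prices $\le x$. There is no abandonment unless we say so.

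In a book with \emph{feedback}, the curves depend on a variable $P_t\in\BR^d$. We are given curves $D_p(x)$ and $S_p(x)$, abandonment rates $\theta^b_p(x),\theta^a_p(x)\ge0$, and $\BR^d$-valued functions $\gamma(p)$ and $\phi_p(x)$. All are bounded and $C^2$ in $(p,x)$ with bounded first and second derivatives, and $D$ and $S$ are bounded away from $0$. In (A1), $p=P_{t_k-}$ is also $\CG_k$-measurable, and the price laws become $\mu_b[x,1]=D_p(x)/D_p(0)$ and $\mu_a[0,x]=S_p(x)/S_p(1)$. A resting bid or ask at $x$ is cancelled with intensity $\theta^b_{P_t}(x)$ or $\theta^a_{P_t}(x)$. Between arrivals $\dot P=\gamma(P)$, and at an arrival $P$ jumps by $\int\phi_{P_{t-}}\,d(W_t-W_{t-})$.

For example, $\gamma=0$ and $\phi_p(x)=x-p$ on $[0,1]^2$ make $P$ a moving average of the trade prices. A further coordinate with $\gamma=1$ and $\phi=0$ lets the curves depend on time.

\section{Results}\label{section:results}
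The existence of a phase transition needs no independence at all.

\begin{thm}\label{thm:kappa}
For a stationary order flow, put $D(x)=\BE N^b_1(x)$ and $S(x)=\BE N^a_1(x)$. There is a constant $v$ such that, for every $x$, almost surely
\begin{equation}\label{lln}
V_t/t\to v,\qquad B_t(x)/t\to(D(x)-v)^+,\qquad A_t(x)/t\to(S(x)-v)^+ .
\end{equation}
If $D(x)<v$, the family $(B_t(x))_{t\ge0}$ is tight. If $S(x)<v$, so is $(A_t(x))_{t\ge0}$.
\end{thm}

The proof is in Section~\ref{section:coupling}. Accordingly, we define the thresholds by
\[
\kappa_b=\sup\{x:D(x)>v\},\qquad \kappa_a=\inf\{x:S(x)>v\}.
\]

Under (A1)--(A3) we can compute $v$. Write $\xi=1/S$ and $\eta=1/D$. For $x\le y$ with $S(x)D(y)>0$, let $\omega(x,y)$ be the area of the planar region $\bigcup_{x\le z\le y}[0,\xi(z)]\times[0,\eta(z)]$. Explicitly,
\begin{equation}\label{area}
\omega(x,y)=\xi(y)\eta(y)+\int_x^y\eta\,\abs{d\xi}=\xi(x)\eta(x)+\int_x^y\xi\,d\eta .
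\end{equation}
The ratio of half the $\ell^1$ perimeter of this region to its area is
\[
h(x,y)=\frac{\xi(x)+\eta(y)}{\omega(x,y)} .
\]
Let $\pi^a_{x,y}$ and $\pi^b_{x,y}$ be the (possibly signed) measures of mass $1$ on $[x,y]$ with
\begin{equation}\label{pi}
\begin{aligned}
\pi^a_{x,y}(z,y]&=S(z)\bigl(h(x,y)\,\omega(z,y)-\eta(y)\bigr),&&x\le z<y,\\
\pi^b_{x,y}[x,z)&=D(z)\bigl(h(x,y)\,\omega(x,z)-\xi(x)\bigr),&&x<z\le y.
\end{aligned}
\end{equation}

\begin{thm}[Insensitivity]\label{thm:main}
Assume (A1)--(A3), and let
\begin{equation}\label{cheeger}
v=\inf_{0<x<y<1}h(x,y).
\end{equation}
\begin{enumerate}
\item The limits \eqref{lln} hold almost surely. If $D(x)>v$, then after a finite time no bid below $x$ is executed. If $D(x)<v$, then $B_t(x)=0$ for arbitrarily large $t$. The mirror statements hold for asks.
\item Suppose that
\begin{equation}\label{proper}
S(\kappa_b)>0\quad\text{and}\quad D(\kappa_a)>0 .
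\end{equation}
Then $\kappa_b<\kappa_a$ and $v=h(\kappa_b,\kappa_a)$. With $\pi^i=\pi^i_{\kappa_b,\kappa_a}$, $i=a,b$, we have almost surely the weak limits
\begin{equation}\label{laws}
\frac{R^a_t}{r_bt}\to\pi^a,\qquad \frac{R^b_t}{r_at}\to\pi^b,\qquad \frac{W_t}{t}\to D\,\pi^a+S\,\pi^b .
\end{equation}
\end{enumerate}
\end{thm}

The proof is in Sections~\ref{section:linear} and~\ref{section:proof of main}. Condition \eqref{proper} holds if both thresholds lie in $(0,1)$, and also if there are market orders on both sides. In the first case, $\pi^a$ and $\pi^b$ are the laws that Luckock found for unit Poisson orders, and $v$ is his volume of trade. The theorem then confirms Swart's conjecture that the regularity conditions of \cite{KY} are not needed.

Next we allow abandonment. The total volume cancelled need not be small: every order outside the thresholds may be cancelled in the end.

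\begin{thm}[Patient traders]\label{thm:abandon}
Consider a stationary order flow, and a sequence of books $n=1,2,\dots$ driven by it with arbitrary rules of abandonment. Assume (A1) for each book, as well as (A3) and \eqref{proper}. Let $Y^n_t(\ell)$ be the volume that book $n$ has cancelled by time $t$ within time $\ell$ of its submission. Suppose that almost surely
\[
\lim_{n\to\infty}\limsup_{t\to\infty}Y^n_t(\ell)/t=0\quad\text{for every }\ell .
\]
Then, almost surely, $V_t/t\to v$, the limits \eqref{laws} hold, and $(C^b_t(\kappa_b)+C^a_t(\kappa_a))/t\to0$, in the sense that $\lim_n\limsup_t$ of the distance from the limit is zero.
\end{thm}

The hypothesis holds if order $k$ is cancelled after waiting $n\tau_k$, where the $\tau_k>0$ are iid and independent of the flow. For unit orders with exponential patience, a statement of this kind is made without proof in \cite{PS}. We prove the theorem in Section~\ref{section:abandon}.

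Our last result describes the book away from equilibrium. For a path $X$ with $X_0=0$ and a number $b\ge0$, the reflection of $b+X$ at zero is
\[
\Gamma(b,X)_t=\max\Bigl\{b+X_t,\ \sup_{s\le t}(X_t-X_s)\Bigr\}.
\]
In a book with feedback, the rates at which volume is abandoned are
\[
c^b_t(x)=\theta^b_{P_t}(x)B_t(x)+\int_x^1B_t(z)\,\partial_z\theta^b_{P_t}(z)\,dz,\quad
c^a_t(x)=\theta^a_{P_t}(x)A_t(x)-\int_0^xA_t(z)\,\partial_z\theta^a_{P_t}(z)\,dz .
\]
A \emph{fluid solution} is a continuous quadruple $(V_t,P_t,A_t(x),B_t(x))$, locally Lipschitz in $t$ uniformly in $x$, with the following properties. The functions $A_t$ and $-B_t$ are nondecreasing, $A_tB_t=0$, and $V_0=A_t(0)=B_t(1)=0$. Moreover,
\begin{subequations}\label{fluid}
\begin{gather}
B(x)=\Gamma\Bigl(B_0(x),\int_0^\cdot\bigl(D_{P_s}(x)-c^b_s(x)\bigr)ds-V\Bigr),\label{fluid B}\\
A(x)=\Gamma\Bigl(A_0(x),\int_0^\cdot\bigl(S_{P_s}(x)-c^a_s(x)\bigr)ds-V\Bigr),\label{fluid A}\\
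\dot V_t=h(\beta_t,\alpha_t)=\min_{\beta_t\le x\le y\le\alpha_t}h(x,y),\label{fluid V}\\
\dot P_t=\gamma(P_t)+\int\phi D\,d\pi^a_{\beta_t,\alpha_t}+\int\phi S\,d\pi^b_{\beta_t,\alpha_t}.\label{fluid P}
\end{gather}
\end{subequations}
The last two equations hold for almost every $t$, with $\phi$, $D$, $S$, $h$ and $\pi$ evaluated at $P_t$. Here $\beta_t$ and $\alpha_t$ are defined from $B_t$ and $A_t$ as before.

\begin{thm}[Fluid limit]\label{thm:fluid}
Consider a sequence of books with feedback and the same coefficients. Suppose that, in probability, $(P_0,A_0,B_0)$ converges uniformly to a deterministic limit that is continuous in the price, and that
\begin{equation}\label{input}
N^b_t-\int_0^tD_{P_s}(0)\,ds\to0,\qquad N^a_t-\int_0^tS_{P_s}(1)\,ds\to0
\end{equation}
uniformly on bounded time intervals. Then there is exactly one fluid solution with the limiting initial state, and $(V,P,A,B)$ converges to it in probability, uniformly on compact sets.
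\end{thm}

Nothing beyond \eqref{input} is assumed about the times, sides and sizes. The proof is in Section~\ref{section:fluid}.

\section{Coupling and monotonicity}\label{section:coupling}
The two lemmas of this section hold for every sequence of orders. The first says that each side of the book is a priority queue whose cumulative service is $V$; see \cite{ABKR} for such descriptions of priority queues.

\begin{lem}\label{lm:reflection}
With or without abandonment, $B(x)=\Gamma\bigl(B_0(x),N^b(x)-C^b(x)-V\bigr)$ for every $x$.
\end{lem}

\begin{proof}
Suppose an order of size $q$ trades a volume $\Delta$. If it is a bid at a price $\ge x$, then $B(x)$ increases by $q-\Delta$. If it is a bid below $x$, then $B(x)$ is unchanged, and either $\Delta=0$ or $B(x)=0$. If it is an ask, then $B(x)$ becomes $(B(x)-\Delta)^+$. A cancellation removes at most $B(x)$. In every case the new value is the positive part of the old value plus the increment of $N^b(x)-C^b(x)-V$. This is Lindley's recursion, which $\Gamma$ solves.
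\end{proof}

Let $V[s,t]$ be the volume traded by the orders arriving in $(s,t]$ when they are sent to an empty book with no abandonment. The next lemma extends the couplings of \cite{Yudovina,KY} to general sizes.

\begin{lem}\label{lm:coupling}
\begin{enumerate}
\item Without abandonment, $0\le V_t-V[0,t]\le A_0(1)+B_0(0)$. Changing the size of an order by $c$ changes $V_t$ by at most $c$. Changing the price of an order changes $V_t$ by at most the size of that order.
\item With abandonment, $V_t-V_s\ge V[s,t]-Y(s,t]$, where $Y(s,t]$ is the volume both submitted and cancelled in $(s,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the coordinates $V$, $U^a(x)=V+A(x)$ and $U^b(x)=V+B(x)$. By Lindley's recursion, a bid of size $q$ at price $u$ sends them to
\[
V'=\min\{V+q,U^a(u)\},\qquad \max\{V',U^a(x)\},\qquad \max\{V',U^b(x)+q\one_{\{u\ge x\}}\},
\]
except that $V'=V+q$ if $u=1$. This map is monotone and commutes with adding a constant to all coordinates, so it does not increase distances in the supremum norm. It is $1$-Lipschitz in $q$, and it raises each coordinate by between $0$ and $q$. The same is true for asks, and part 1 follows.

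For part 2, delete in advance the volume that will be cancelled in $(s,t]$, both from the book at time $s$ and from the later orders. This volume is never executed, so no trade changes. We are left with a book without abandonment, in which the arriving orders have been shortened by $Y(s,t]$ in total. Now apply part 1.
\end{proof}

What remains is a standard argument for monotone queueing systems \cite{Loynes,BF}.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
By Lemma~\ref{lm:coupling}, $V[r,t]\ge V[r,s]+V[s,t]$ for $r\le s\le t$. Also, $V[s,t]$ lies between $0$ and the volume submitted in $(s,t]$. By Kingman's theorem \cite{Kingman}, $V[0,t]/t$ and $V[-t,0]/t$ converge almost surely and in $L^1$ along the integers, and hence along the reals by monotonicity. The two limits have the same mean $v$. Each is monotone under time shifts, hence invariant, hence equal to $v$. Lemma~\ref{lm:coupling} gives $V_t/t\to v$, and Lemma~\ref{lm:reflection} gives the rest of \eqref{lln}.

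Using the flow on the whole time axis, the same two lemmas give
\[
B_t(x)\le B_0(x)+\sup_{-\infty<s\le t}\bigl\{N^b_t(x)-N^b_s(x)-V[s,t]\bigr\}.
\]
The law of the supremum does not depend on $t$, and the supremum is almost surely finite if $D(x)<v$.
\end{proof}

\section{A linear functional}\label{section:linear}
Swart \cite{Swart} built a Lyapunov function for unit Poisson orders from linear functionals of the book whose drift is explicit. We use a functional of the same kind, which also involves $V$. The point for us is that bids and asks can be treated separately, and slice by slice.

Assume (A1)--(A3), and fix $x<y$ with $S(x)D(y)>0$. Define two measures on $[x,y]$ by
\[
m^b=\xi(y)\eta(y)\,\delta_y+\eta\,\abs{d\xi},\qquad m^a=\xi(x)\eta(x)\,\delta_x+\xi\,d\eta .
\]
By \eqref{area}, both have mass $\omega=\omega(x,y)$.

\begin{lem}\label{lm:identity}
For all $\alpha,\beta\in[0,1]$,
\begin{align*}
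D(\alpha)\,m^a[0,\alpha)+\int\bigl(D(z)-D(\alpha)\bigr)^+m^b(dz)&=\xi(x)\one_{\{\alpha>x\}},\\
S(\beta)\,m^b(\beta,1]+\int\bigl(S(z)-S(\beta)\bigr)^+m^a(dz)&=\eta(y)\one_{\{\beta<y\}}.
\end{align*}
\end{lem}

\begin{proof}
Call the first left-hand side $g(\alpha)$. It vanishes for $\alpha\le x$. By Fubini's theorem its second term is $\int_0^\alpha m^b[0,u]\,\abs{dD(u)}$. So $g$ is continuous on $(x,1]$, with $g(x+)=D(x)\xi(x)\eta(x)=\xi(x)$ and
\[
dg=D\,dm^a+\bigl(m^a[0,\alpha)-m^b[0,\alpha]\bigr)\,dD .
\]
For $x<\alpha<y$ the bracket equals $\xi(\alpha)\eta(\alpha)$, by \eqref{area} applied to $(x,\alpha)$. Hence $dg=\xi\,(D\,d\eta+\eta\,dD)=0$ there. For $\alpha>y$ both terms of $dg$ vanish. The second identity is the mirror image of the first.
\end{proof}

We will use the following strong law. Suppose $\Delta_k$ is $\CG_{k+1}$-measurable and $\abs{\Delta_k}\le Kq_k$. Then
\begin{equation}\label{slln}
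\sum_{t_k\le t}\bigl(\Delta_k-\BE[\Delta_k\mid\CG_k]\bigr)=o(t)\quad\text{almost surely.}
\end{equation}
Indeed, after dividing the $k$th term by $1+t_k$ we have a local martingale whose conditional variances are summable by (A2). It converges, and Kronecker's lemma gives \eqref{slln}. In particular $N^b_t(z)/t\to D(z)$ and $N^a_t(z)/t\to S(z)$. The convergence is uniform in $z$, since the functions are monotone and the limits are continuous.

\begin{lem}\label{lm:martingale}
With or without abandonment, let
\[
\Lambda_t=\omega V_t+\int(B_t+C^b_t)\,dm^b+\int(A_t+C^a_t)\,dm^a .
\]
Then
\begin{equation}\label{key}
\Lambda_t=\Lambda_0+\frac{\xi(x)}{r_b}\,R^a_t(x,1]+\frac{\eta(y)}{r_a}\,R^b_t[0,y)+M_t,
\end{equation}
where $M_t=o(t)$ almost surely.
\end{lem}

\begin{proof}
Cancellations do not change $\Lambda$, and order $k$ changes it by at most $\omega q_k$. Suppose order $k$ is a bid. The price $\alpha=\alpha_{t_k-}(r)$ met by slice $r$ is $\CG_k$-measurable. With conditional probability $D(\alpha)/r_b$ the slice trades, which changes $\Lambda$ by $(\omega-m^a[\alpha,1])\,dr=m^a[0,\alpha)\,dr$. (This is also correct for $\alpha=1$, because $m^a\{1\}=0$.) With conditional probability $(D(z)-D(\alpha))^+/r_b$ it rests at a price $\ge z$, which adds $dr$ to $B(z)$. By Lemma~\ref{lm:identity}, its mean contribution is $\xi(x)\one_{\{\alpha>x\}}\,dr/r_b$.

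The slices of an order are dependent, but their means add. So the conditional mean of the jump of $\Lambda$ is $\xi(x)/r_b$ times the jump of $R^a(x,1]$. Asks are symmetric, and \eqref{slln} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof of main}
We first locate the minimum in \eqref{cheeger}. By continuity, $h\ge v$ wherever $h$ is defined.

\begin{lem}\label{lm:minimum}
Under \eqref{proper}, $\kappa_b<\kappa_a$ and $h(\kappa_b,\kappa_a)=v$. Moreover $D(\kappa_b)\le v$, with equality if $\kappa_b>0$, and $S(\kappa_a)\le v$, with equality if $\kappa_a<1$.
\end{lem}

\begin{proof}
Fix $z\in(0,1)$. Each point of the region defining $\omega(x,y)$ has first coordinate at most $\xi(z)$ or second coordinate at most $\eta(z)$. So $\omega(x,y)\le\xi(z)\eta(y)+\eta(z)\xi(x)$, and $v\ge\min\{S(z),D(z)\}$. Therefore $v>0$ and $\kappa_b\le\kappa_a$.

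Let $G(x,y)=\xi(x)+\eta(y)-v\,\omega(x,y)\ge0$. With oriented integrals, \eqref{area} gives
\begin{align*}
\omega(x,y)-\omega(\kappa_b,\kappa_a)&=\int_{\kappa_b}^x\eta\,d\xi+\int_{\kappa_a}^y\xi\,d\eta,\\
G(x,y)-G(\kappa_b,\kappa_a)&=\int_{\kappa_b}^x(D-v)\,\eta\,d\xi+\int_{\kappa_a}^y(S-v)\,\xi\,d\eta .
\end{align*}
Both integrals in the second line are nonnegative. Take $(x_n,y_n)$ along which $G/\omega\to0$, and suppose $\omega(x_n,y_n)$ is unbounded. By symmetry we may assume that $\int_{\kappa_b}^{x_n}\eta\,d\xi\ge\omega(x_n,y_n)/3\to\infty$. Then $x_n\to0$ and $S(0)=0$, so $\kappa_b>0$ by \eqref{proper}, and $D(0)>v$. But then $\liminf G/\omega\ge(D(0)-v)/3$, a contradiction. Thus $G(x_n,y_n)\to0$, and $G(\kappa_b,\kappa_a)=0$.

If $\kappa_b=\kappa_a=z$, then $v=h(z,z)=S(z)+D(z)$ exceeds both $S(z)$ and $D(z)$. This is impossible, since $z>0$ forces $D(z)\ge v$ and $z<1$ forces $S(z)\ge v$. The remaining claims follow from continuity.
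\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the upper bound.} We have $\omega V_t\le\Lambda_t$, and the measures $R^a_t$, $R^b_t$ have masses $N^b_t$, $N^a_t$. So \eqref{key} gives $\limsup V_t/t\le h(x,y)$, and therefore $\limsup V_t/t\le v$.

\emph{Step 2: the lower bound under \eqref{proper}.} Take $(x,y)=(\kappa_b,\kappa_a)$ in Lemma~\ref{lm:martingale}, so that $\xi(x)+\eta(y)=\omega v$. Fix $t$, and let
\[
\CE=A_0(1)+B_0(0)+\sup_{s\le t}\Bigl\{\abs{M_s}+\sup_z\abs{N^b_s(z)-sD(z)}+\sup_z\abs{N^a_s(z)-sS(z)}\Bigr\}.
\]
This is $o(t)$ almost surely. We show that $\abs{V_t-vt}\le K\CE$, with $K$ depending only on $D$ and $S$.

As in Step 1, $V_s\le vs+K\CE$ for $s\le t$. Since $D(\kappa_b),S(\kappa_a)\le v$, Lemma~\ref{lm:reflection} then gives a constant $K_1$ such that
\begin{equation}\label{delta}
\max\{B_t(\kappa_b),A_t(\kappa_a)\}\le\delta:=vt+K_1\CE-V_t .
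\end{equation}
We may assume that $V_t<vt-\CE$. Let $s_0$ be the last time $s\le t$ at which $V_s\ge vs-\CE$; it exists because $V$ is nondecreasing. We claim that
\begin{equation}\label{inside}
A_s(\kappa_b)=B_s(\kappa_a)=0,\qquad s_0<s\le t .
\end{equation}
For $A_s(\kappa_b)$ this is automatic if $\kappa_b=0$. Otherwise $D(\kappa_b)=v$, so $B_s(\kappa_b)\ge N^b_s(\kappa_b)-V_s>0$, which excludes asks at or below $\kappa_b$. The other half is symmetric.

By \eqref{inside}, every slice arriving in $(s_0,t]$ is counted in \eqref{key}. Hence
\[
\Lambda_t\ge\omega V_{s_0}+\omega v(t-s_0)-K\CE\ge\omega vt-K\CE .
\]
On the other hand, $z=\beta_t$ lies in $[\kappa_b,\kappa_a)$, and $B_t$ vanishes above $z$, while $A_t$ vanishes at and below $z$. By \eqref{delta} and \eqref{area},
\[
\int B_t\,dm^b+\int A_t\,dm^a\le\delta\Bigl(\int_{\kappa_b}^z\eta\,\abs{d\xi}+\int_z^{\kappa_a}\xi\,d\eta\Bigr)=\delta\bigl(\omega-\xi(z)\eta(z)\bigr)\le\delta\,(\omega-v^{-2}).
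\]
So $\Lambda_t\le\omega(vt+K_1\CE)-\delta v^{-2}$. The two bounds on $\Lambda_t$ give $\delta\le K\CE$, as required.

\emph{Step 3: the lower bound in general.} Let $0<\epsilon<1/2$. Build a second book by turning the bids above $1-\epsilon$ and the asks below $\epsilon$ into market orders, keeping all times, sides and sizes. It satisfies (A1)--(A3) with the same $\CG_k$, and with the curves $D(x\wedge(1-\epsilon))$ and $S(x\vee\epsilon)$. These are positive, so Step 2 applies to it.

Its ratio at $(x,y)$ is $h(x\vee\epsilon,y\wedge(1-\epsilon))$ if $[x,y]$ meets $[\epsilon,1-\epsilon]$. If $y<\epsilon$ the ratio is $S(\epsilon)+D(y)\ge h(\epsilon,\epsilon)$, and the case $x>1-\epsilon$ is symmetric. So the second book trades at rate at least $v$. By Lemma~\ref{lm:coupling},
\[
\liminf V_t/t\ge v-\bigl(S(\epsilon)-S(0)\bigr)-\bigl(D(1-\epsilon)-D(1)\bigr).
\]
Letting $\epsilon\to0$ gives $V_t/t\to v$. Now $(N^b_t(x)-V_t)/t\to D(x)-v$, and all of part 1 follows from Lemma~\ref{lm:reflection}.

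\emph{Step 4: prices.} Assume \eqref{proper}. We know that
\begin{equation}\label{negligible}
V_t/t\to v,\qquad (B_t+C^b_t)(\kappa_b)/t\to0,\qquad (A_t+C^a_t)(\kappa_a)/t\to0,
\end{equation}
where at present $C^a=C^b=0$. For $\kappa_b\le x<y\le\kappa_a$, \eqref{key} and \eqref{negligible} give
\[
\xi(x)\frac{R^a_t(x,1]}{r_bt}+\eta(y)\frac{R^b_t[0,y)}{r_at}\to v\,\omega(x,y).
\]
Both fractions have upper limit at most $1$. At $(x,y)=(\kappa_b,\kappa_a)$ the right-hand side is $\xi(x)+\eta(y)$, so there both tend to $1$. Taking $(z,\kappa_a)$ and $(\kappa_b,z)$ with $z$ rational now gives the two formulas \eqref{pi}. As $z\uparrow\kappa_a$, the first tends to $(v-S(\kappa_a))/D(\kappa_a)$, which is $0$ if $\kappa_a<1$. So no mass of $R^a_t/t$ is left above $\kappa_a$, and likewise none of $R^b_t/t$ below $\kappa_b$. This proves the first two limits in \eqref{laws}.

Finally, a bid slice that meets $\alpha$ trades there with conditional probability $D(\alpha)/r_b$. So for continuous $f$, \eqref{slln} gives
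\[
\int f\,dW_t=\frac1{r_b}\int fD\,dR^a_t+\frac1{r_a}\int fS\,dR^b_t+o(t),
\]
which proves the third limit.
\end{proof}

\subsection{Calculations for uniform prices}
For $D(x)=1-x$ and $S(x)=x$ we find
\[
\frac1{h(x,y)}=1+\frac{\log\frac{1-x}{x}+\log\frac{y}{1-y}}{\frac1x+\frac1{1-y}} .
\]
The supremum of the fraction is $\max_x x\log\frac{1-x}x$. This maximum is the solution $w$ of $we^w=e^{-1}$, and is attained at $\kappa=w/(1+w)=0.2178\ldots$. So $\kappa_b=\kappa$ and $v=\kappa_a=1-\kappa$. Differentiating \eqref{pi} shows that $\pi^b$ has density $(1-\kappa)\bigl(\frac1x+\log\frac{1-x}x\bigr)$, in agreement with \cite{Yudovina,KY}. For every order flow with these curves that satisfies (A1) and (A2), the price of a typical traded unit therefore has density
\[
2-(1-2x)\log\frac{1-x}{x},\qquad \kappa<x<1-\kappa .
\]

\section{Abandonment}\label{section:abandon}
The idea is that old orders can only help trade, so their loss cannot push the volume below that of a book which is repeatedly restarted from empty.

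\begin{proof}[Proof of Theorem~\ref{thm:abandon}]
Step 4 above used only Lemma~\ref{lm:minimum}, \eqref{slln}, \eqref{key} and \eqref{negligible}. So it suffices to prove \eqref{negligible} in the sense of the double limit. Step 1 also still applies, and gives $\limsup_tV_t/t\le v$ in each book.

Cut time into blocks of length $\ell$. Let $b_j$ be the volume of bids at prices $\ge\kappa_b$ submitted in block $j$, and put
\[
e_j=\bigl(v\ell-V[(j-1)\ell,j\ell]\bigr)^++(b_j-v\ell)^+ .
\]
These variables do not depend on $n$. By Theorem~\ref{thm:main}, the $L^1$ ergodic theorem and $D(\kappa_b)\le v$, we have $\BE e_1=o(\ell)$. The averages of the $e_j$ converge almost surely to a variable $\bar e$ with mean $\BE e_1$. Applying Lemma~\ref{lm:coupling} to each block, we get
\[
\limsup_n\limsup_t\,(v-V_t/t)^+\le\bar e/\ell .
\]
The left-hand side does not depend on $\ell$. Taking expectations and letting $\ell\to\infty$ shows that it vanishes almost surely.

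Now group the blocks into periods of $m$ blocks. For a period $J$, let $Y_J$ be the volume both submitted and cancelled in $J$. By Lemma~\ref{lm:coupling}, the increment of $N^b(\kappa_b)-V$ over any subinterval of $J$ is at most
\[
E_J=\sum_{j\in J}e_j+Y_J+2\max_{j\in J}b_j,
\]
where the last term accounts for incomplete blocks. Apply Lemma~\ref{lm:reflection} from the start of $J$ to its end. If the first term of the maximum defining $\Gamma$ is the larger, then $(B+C^b)(\kappa_b)$ increases over $J$ by at most $E_J$. Otherwise the final value of $B(\kappa_b)$ is at most $E_J$, while the increase of $C^b(\kappa_b)$ is at most the initial value of $B(\kappa_b)$ plus $Y_J$. In both cases $(B+C^b)(\kappa_b)$ increases by at most $E_J+Y_J$.

Sum over the periods; the last, incomplete one contributes $o(t)$. This gives
\[
\limsup_n\limsup_t\frac{(B_t+C^b_t)(\kappa_b)}t\le\frac{\bar e}\ell+\frac{2\bar b}{m\ell},
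\]
where $\bar b$ is the limiting average of $\max_{j\in J}b_j$. The $b_j$ are identically distributed and integrable, so $\BE\bar b=o(m)$. Take expectations, and let $m\to\infty$ and then $\ell\to\infty$. The asks are treated in the same way.
\end{proof}

\section{Fluid limit}\label{section:fluid}
Theorem~\ref{thm:fluid} follows from the two lemmas below. We work on a fixed bounded time interval.

\subsection{Limit points}
\begin{lem}
Under the hypotheses of Theorem~\ref{thm:fluid}, the sequence $(V,P,A,B)$ is asymptotically tight in the uniform norm, and every limit point is almost surely a fluid solution.
\end{lem}

\begin{proof}
By \eqref{input} and the continuity of the limiting initial state, the largest order size tends to $0$ in probability. The total volume is tight, so the sum of the squared sizes of all initial and arriving orders also tends to $0$. By the maximal inequality for local martingales, a sum over orders of terms bounded by $Kq_k$ may therefore be replaced by the sum of their conditional means. For the same reason, $C^i_t(x)$ may be replaced by $\int_0^tc^i_s(x)\,ds$. The errors vanish in probability, uniformly in $t$.

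The increments of $V$ are at most those of $N^a+N^b$, and the increments of $P$ are at most $K$ times those of $t+V_t$. So $V$ and $P$ are asymptotically Lipschitz. It follows that $N^b_t(x)-\int_0^tD_{P_s}(x)\,ds\to0$, uniformly in $x$ by monotonicity. The increments of $B$ and $C^b$ in the price are bounded by those of $B_0+N^b$. Their increments in time are bounded by those of $N^b+V+C^b(0)$. This gives tightness, with limits that are continuous, and Lipschitz in time.

Regard $R^a$ and $R^b$ as measures in time and price; they are tight too. Pass to a subsequence along which everything converges, and realise the convergence almost surely. Lemma~\ref{lm:reflection} and the continuity of $\Gamma$ give \eqref{fluid B} and \eqref{fluid A}. From now on we omit the subscript $P_t$. By \eqref{input}, the limits of $R^a$ and $R^b$ have the form $D(0)\nu^a_t(dx)\,dt$ and $S(1)\nu^b_t(dx)\,dt$, with probability measures $\nu^a_t,\nu^b_t$.

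If $B_t(x)>0$ in the limit, then near time $t$ the approximating books eventually hold more bid volume at prices $\ge x$ than the size of any order. All slices then meet prices $\ge x$. Hence $\nu^a_t$ and $\nu^b_t$ are supported on $[\beta_t,\alpha_t]$ for almost every $t$.

Next, take conditional means slice by slice as in Lemma~\ref{lm:martingale}, after integrating $A$ and $B$ against continuous functions of the price. In the limit, for almost every $(t,x)$,
\begin{align}
\dot V&=\int D\,d\nu^a_t+\int S\,d\nu^b_t,\qquad \dot P=\gamma+\int\phi D\,d\nu^a_t+\int\phi S\,d\nu^b_t,\label{balance}\\
(\partial_tB+c^b_t)(x)&=\hat b_t(x):=\int\bigl(D(x)-D(\alpha)\bigr)^+\nu^a_t(d\alpha)-\int_{[x,1]}S\,d\nu^b_t,\notag\\
(\partial_tA+c^a_t)(x)&=\hat a_t(x):=\int\bigl(S(x)-S(\beta)\bigr)^+\nu^b_t(d\beta)-\int_{[0,x]}D\,d\nu^a_t.\notag
\end{align}
Where $B_t(x)=0$ we have $c^b_t(x)=0$, and $\partial_tB=0$ almost everywhere on this set. As $\hat b_t$ is left-continuous, for almost every $t$ it vanishes on all of $(\beta_t,1]$. Likewise $\hat a_t$ vanishes on $[0,\alpha_t)$. Fix such a $t$.

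If $\beta_t=\alpha_t$, both $\nu^i_t$ are point masses there, and \eqref{balance} gives \eqref{fluid V} and \eqref{fluid P}. Suppose $\beta_t<\alpha_t$. Then $\hat a_t(\beta_t)=0$ shows that $\nu^a_t(\beta_t,1]=1$, and similarly $\nu^b_t[0,\alpha_t)=1$. Integrating the identities of Lemma~\ref{lm:identity} against $\nu^a_t$ and $\nu^b_t$ and adding, we obtain
\[
\omega(x,y)\dot V+\int\hat b_t\,dm^b+\int\hat a_t\,dm^a=\xi(x)\,\nu^a_t(x,1]+\eta(y)\,\nu^b_t[0,y).
\]
For $\beta_t\le x<y\le\alpha_t$ the two integrals vanish, since $m^b$ is carried by $(x,y]$ and $m^a$ by $[x,y)$. Thus $\dot V\le h(x,y)$, with equality at $(\beta_t,\alpha_t)$, which is \eqref{fluid V}. The choices $(z,\alpha_t)$ and $(\beta_t,z)$ show that $\nu^i_t=\pi^i_{\beta_t,\alpha_t}$, and \eqref{balance} becomes \eqref{fluid P}.
\end{proof}

\subsection{Uniqueness}
The prices $\beta_t$ and $\alpha_t$ are not continuous functions of the book, so Gronwall's inequality does not apply directly. We use monotonicity instead: a book that has traded more has a wider spread, and by \eqref{fluid V} it then trades more slowly.

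\begin{lem}
Two fluid solutions with the same initial state coincide.
\end{lem}

\begin{proof}
Mark the second solution with a tilde, and let
\[
\delta(t)=\sup_{s\le t}\bigl\{\abs{V_s-\tilde V_s}+\|A_s-\tilde A_s\|_\infty+\|B_s-\tilde B_s\|_\infty\bigr\},\qquad \rho(t)=\sup_{s\le t}\abs{P_s-\tilde P_s}.
\]
At time $t$, each of the functions $D-c^b$, $S-c^a$ and $h$ differs between the two solutions by at most $\epsilon(t)=K(\delta(t)+\rho(t))$ in the supremum norm. Put $f(t)=V_t-\tilde V_t-\int_0^t\epsilon$.

Suppose $f(t)=\max_{s\le t}f(s)$. Then $V_t-V_s\ge\tilde V_t-\tilde V_s+\int_s^t\epsilon$ for all $s\le t$. By the formula for $\Gamma$, $B_t\le\tilde B_t$ and $A_t\le\tilde A_t$, so $[\tilde\beta_t,\tilde\alpha_t]\subset[\beta_t,\alpha_t]$. By \eqref{fluid V}, $\dot f(t)\le0$ at almost every such $t$. The running maximum of the Lipschitz function $f$ is therefore constant, and $f\le0$. By symmetry, $\abs{V_t-\tilde V_t}\le\int_0^t\epsilon$. Since $\Gamma$ is Lipschitz, we conclude that
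\begin{equation}\label{gronwall}
\delta(t)\le K\int_0^t(\delta+\rho).
\end{equation}

To control $\rho$, we eliminate $\beta_t$ and $\alpha_t$ from \eqref{fluid P}. By \eqref{fluid B} and \eqref{fluid A}, for almost every $(t,x)$,
\[
\hat b:=\partial_tB+c^b=(D-\dot V)\one_{\{x<\beta_t\}},\qquad \hat a:=\partial_tA+c^a=(S-\dot V)\one_{\{x>\alpha_t\}} .
\]
We claim that, for almost every $(t,x)$,
\begin{equation}\label{linear}
\xi(x)\,\pi^a_{\beta_t,\alpha_t}(x,1]=\omega(x,1)\dot V-\eta(1)+\int_x^1\hat b\,\eta\,\abs{d\xi}+\xi(x)\eta(x)\hat a(x)+\int_x^1\hat a\,\xi\,d\eta .
\end{equation}
Indeed, by \eqref{area} the right-hand side is $0$ for $x>\alpha_t$. It is $\omega(x,\alpha_t)\dot V-\eta(\alpha_t)$ for $\beta_t<x<\alpha_t$. For $x<\beta_t$ it is $\omega(\beta_t,\alpha_t)\dot V-\eta(\alpha_t)+\xi(x)-\xi(\beta_t)=\xi(x)$. All three values agree with \eqref{pi}.

Write $\int\phi D\,d\pi^a=(\phi D)(0)+\int_0^1\partial_x(\phi D)\,\pi^a(x,1]\,dx$, substitute \eqref{linear}, and do the same for $\pi^b$. By Fubini's theorem, \eqref{fluid P} takes the form
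\[
\dot P=F_0(P)+F_1(P)\dot V+\int_0^1\bigl\{F_2(P,x)(\partial_tB+c^b)(x)+F_3(P,x)(\partial_tA+c^a)(x)\bigr\}\,dx,
\]
where the $F_i$ are bounded, and Lipschitz in $P$ uniformly in $x$. If $Z$ is one of $V$, $B(x)$, $A(x)$, and $F$ is its coefficient, then integration by parts gives
\[
\int_0^t\bigl(F(P)\,dZ-F(\tilde P)\,d\tilde Z\bigr)=\int_0^t\bigl(F(P)-F(\tilde P)\bigr)dZ+F(\tilde P_t)(Z_t-\tilde Z_t)-\int_0^t(Z-\tilde Z)\,dF(\tilde P).
\]
Since $Z$ and $\tilde P$ are Lipschitz, we get $\rho(t)\le K\delta(t)+K\int_0^t(\delta+\rho)$. Together with \eqref{gronwall} and Gronwall's inequality, this gives $\delta=\rho=0$.
\end{proof}

\section{Discussion and future work}\label{section:future}
We have shown that the formulas of the simple model come from price priority and from the freshness of limit prices alone. One consequence concerns market design. Suppose the prices are independent marks, and an exchange delays or reorders the incoming orders without reading their prices. As long as (A2) still holds with the same rates, this cannot alter the long-run volume or, under \eqref{proper}, the law of trade prices. The depth of the book is a different matter; for its dependence on order sizes in a one-sided model, see \cite{Toke}.

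Assumption (A1) cannot simply be dropped. If each unit bid with a uniform price is followed at once by a unit ask at the same price, then $v=1$ rather than $0.782\ldots$. Independence of price and size matters even for Poisson arrivals. Let limit asks be uniform on $(0,\frac12)$ and limit bids uniform on $(\frac12,1)$, and let these and the two kinds of market order each have volume rate $1$. Formula \eqref{cheeger} gives $v=h(0,1)=8/3$. Now give the limit orders size $1$ and the market orders size $L$. Between consecutive market orders, the numbers of limit bids and limit asks differ by $O(\sqrt L)$ on average. By Lemma~\ref{lm:coupling}, the true rate of trade is at least $3-O(L^{-1/2})$. Theorem~\ref{thm:kappa} still gives thresholds for such flows, but we have no formula for them.

Our results on abandonment and feedback rely on a separation of time scales. They do not cover orders whose lifetime is comparable to the time between arrivals, or limit prices chosen relative to the current best quote. Identity \eqref{key} holds for every non-anticipating rule of abandonment, and shows that no such rule can raise the rate of trade above \eqref{cheeger}. It would be interesting to use it to find how much volume is lost at a given level of impatience.

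\end{document}
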